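\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=30mm,vmargin=25mm,includefoot]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newcommand{\nz}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\prodS}{\Pi_k S_{n_k}}
\newcommand{\ultraS}{\Pi_{k\to\omega}S_{n_k}}
\newcommand{\limw}{\lim_{k\to\omega}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Constraint stability in permutations via matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
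Arzhantseva and P\u aunescu characterised constraint stability of an amenable group, relative to a finite subgroup, in terms of action traces. They deduced that many free amalgamated products are stable in permutations. We give short, self-contained proofs of these theorems, starting from the F\o lner condition. A counting lemma on matchings between two finite sets replaces the theorems of Ornstein--Weiss and Newman--Sohler and the use of von Neumann algebras. We also show that the characterisation fails for infinite subgroups.
\end{abstract}

\maketitle

\section{Introduction}

We equip the symmetric group $S_n$ of $[n]=\{1,\ldots,n\}$ with the \emph{normalised Hamming distance}
\[
d_H(p,q)=\frac1n\,|\{x\in[n]:p(x)\neq q(x)\}|.
\]
A group $G$ is \emph{stable in permutations} if maps $G\to S_n$ that are almost multiplicative for $d_H$ can be corrected to homomorphisms by small changes \cite{AP15}. Suppose that such a map is already a homomorphism on a subgroup $H$. \emph{Constraint stability} \cite{AP18} asks for a correction that leaves the values on $H$ untouched. This is what one needs in order to correct the two factors of $G_1*_HG_2$ one after the other.

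The \emph{trace} of a probability measure preserving action of $G$ records the measure of the set of common fixed points of each finite subset of $G$. Arzhantseva and P\u aunescu \cite{AP23} proved the following criterion, which extends that of Becker, Lubotzky and Thom \cite{BLT} for trivial $H$. The terms are explained in Definitions~\ref{de:trace} and~\ref{de:constraint}.

\begin{te}[Theorem~\ref{te:constraint}; {\cite[Theorem 4.8]{AP23}}]\label{te:A}
Let $G$ be a countable amenable group, $H$ a finite subgroup, and $\vp\colon H\to\prodS$ a homomorphism. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is $\vp$-constraint stable;
\item every $\vp$-constraint action trace of $G$ is $\vp$-constraint residually finite.
\end{enumerate}
\end{te}

Their main application produces non-amenable stable groups.

\begin{te}[Theorem~\ref{te:examples}; {\cite[Theorem 6.2]{AP23}}]\label{te:B}
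Let $H$ be a finite subgroup of a countable group $G_1$ that is stable in permutations. Let $H$ act by automorphisms on a countable amenable group $G_2$. If $G_2$ has countably many subgroups and its almost normal subgroups are profinitely closed, then $G_1*_H(G_2\rtimes H)$ is stable in permutations.
\end{te}

In this paper we prove both theorems from first principles. Their depth lies in one fact: two sofic morphisms of an amenable group with the same trace are conjugated (Theorem~\ref{te:conj}). For the trace of a free action, this is due to Elek and Szab\'o \cite{ES} and to Kerr and Li \cite{KL}. Two routes to the general case are known to us. The one in \cite[Proposition 6.8]{BLT} obtains hyperfiniteness from the Ornstein--Weiss theorem \cite{OW} and then applies the Newman--Sohler theorem \cite{NS}, see also \cite{El}. The other, due to Hayes and Kunnawalkam Elayavalli \cite[Theorem 5.1]{HKE} and followed in \cite{AP23}, extends both morphisms to sofic approximations of the orbit relation of a Bernoulli action. It then applies \cite{OW} and the uniqueness of sofic approximations of hyperfinite relations \cite{Pa}.

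We construct the conjugating permutation directly, without proving that anything is hyperfinite. A F\o lner set provides many small, overlapping, almost equivariant partial bijections between the two approximate actions. Among all partial bijections, we take one that maximises its size minus a multiple of its boundary. Comparing it with the small ones shows that it matches at least a quarter of the available points (Lemma~\ref{lem:match}). The unmatched points again have equal statistics on the two sides, so the conclusion follows by exhaustion.

Several ingredients have a history. The passage to level sets in Lemma~\ref{lem:level} is Namioka's trick \cite{Na}. Exhaustion by F\o lner sets is familiar from proofs of hyperfiniteness, see \cite{CFW}, \cite[Section 2]{El} and \cite{Ma}. Packings are improved by local replacements in \cite{ET}, and the comparison in Lemma~\ref{lem:match} resembles the analysis of expansion moves in \cite{BVZ}. Our contribution is to carry out such an argument on partial bijections, in the product of the two sets. The deductions in Sections~\ref{sec:constraint}--\ref{sec:stable} follow the plan of \cite{AP23} and are included in full. They are shorter mainly because one rounding step in Proposition~\ref{p:rf} replaces the splitting of $\vp$ in \cite[Proposition 5.10]{AP23}.

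Section~\ref{sec:prel} contains the notation. Section~\ref{sec:amenable} proves that every action trace of an amenable group comes from a sofic morphism, unique up to conjugacy. Theorem~\ref{te:A} is proved in Section~\ref{sec:constraint}, and Theorem~\ref{te:B} in Sections~\ref{sec:extension} and~\ref{sec:stable}. In Section~\ref{sec:infinite} we show that Theorem~\ref{te:A} fails for infinite $H$, a case left open in \cite{AP23}.

\section{Preliminaries}\label{sec:prel}

All groups denoted by $G$, $G_i$ or $H$ are countable. Fix a non-principal ultrafilter $\omega$ on $\nz$ and positive integers $n_k$ with $\limw n_k=\infty$. A statement holds for \emph{almost all} $k$ if it holds on a set belonging to $\omega$. We write $a_k=o(n_k)$ when $\limw a_k/n_k=0$.

The group $\ultraS$ is the quotient of $\prodS$ obtained by identifying $(p_k)_k$ and $(q_k)_k$ whenever $p_k$ and $q_k$ agree outside $o(n_k)$ points. The quotient map is denoted by $Q$.

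\begin{de}[Sofic morphism / stability]
A \emph{sofic morphism} is a homomorphism $\theta\colon G\to\ultraS$. Two of them are \emph{conjugated} if they differ by an inner automorphism of $\ultraS$. A \emph{lift} of $\theta$ is a homomorphism $\psi\colon G\to\prodS$ with $Q\circ\psi=\theta$. The group $G$ is \emph{stable in permutations} if all its sofic morphisms have lifts.
\end{de}

We choose a representative $(\theta_k(g))_k$ of each $\theta(g)$. For fixed $g,h\in G$, the permutations $\theta_k(gh)$ and $\theta_k(g)\theta_k(h)$ then agree outside $o(n_k)$ points.

\begin{de}[Action trace]\label{de:trace}
Let $G$ act on a standard probability space $(X,\mu)$, preserving $\mu$. For finite $A\subseteq G$, let $Fix(A)$ be the set of points fixed by all elements of $A$. The function $Tr(A)=\mu(Fix(A))$ is the \emph{trace} of the action, and functions of this form are called \emph{action traces}. For a sofic morphism $\theta$, we put
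\[
Tr_\theta(A)=\limw\frac1{n_k}\,|\{x\in[n_k]:\theta_k(g)x=x\text{ for all }g\in A\}|.
\]
For a homomorphism $\psi\colon G\to\prodS$, we put $Tr_\psi=Tr_{Q\circ\psi}$.
\end{de}

Let $B\subseteq E$ be finite subsets of $G$. By inclusion--exclusion, the measure (or limiting proportion) of the points fixed by all elements of $B$ and by no other element of $E$ is
\begin{equation}\label{eq:ie}
\sum_{B\subseteq A\subseteq E}(-1)^{|A\setminus B|}\,Tr(A).
\end{equation}

\begin{rem}\label{rem:loeb}
The function $Tr_\theta$ is an action trace. Indeed, it is the trace of the action induced by $\theta$ on the Loeb space of the sets $[n_k]$. To pass to a standard space, colour each cycle of $\theta_k(g)$ properly with three colours. This gives a measurable colouring $c_g$ of the Loeb space such that, almost everywhere, $gx\neq x$ implies $c_g(gx)\neq c_g(x)$. The equivariant map $x\mapsto(c_g(hx))_{g,h}\in\{1,2,3\}^{G\times G}$ therefore preserves stabilisers almost everywhere, and we push the measure forward.
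\end{rem}

We use the diagonal argument in the following form.

\begin{lemma}\label{lem:diag}
Let $f_1,f_2,\ldots$ be non-negative functions on a disjoint union of non-empty sets $\Omega_k$. Suppose that, for all $m$ and $\ve>0$, some $(a_k)_k\in\Pi_k\Omega_k$ satisfies $\limw f_i(a_k)\leqslant\ve$ for $i\leqslant m$. Then some $(a_k)_k$ satisfies $\limw f_i(a_k)=0$ for all $i$.
\end{lemma}

\begin{proof}
Choose $a_k\in\Omega_k$ with $\max_{i\leqslant m}f_i(a_k)\leqslant1/m$, where $m\leqslant k$ is as large as possible; if there is no such $m$, choose $a_k$ arbitrarily. By hypothesis, this $m$ tends to infinity along $\omega$.
\end{proof}

\section{Action traces of amenable groups}\label{sec:amenable}

\subsection{Two counting lemmas}

Fix a finite set $S\subseteq G$. Suppose that each $g\in G$ is assigned a permutation $z\mapsto gz$ of a set $Z$; the assignment need not be an action. The \emph{boundary} of a finite set $T\subseteq Z$ is the number
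\[
\partial T=\sum_{s\in S}|\{t\in T:st\notin T\}|.
\]
This applies in particular to $Z=G$ with left multiplication. The group $G$ is \emph{amenable} if, for all $S$ and $\ve>0$, there is a non-empty finite $F\subseteq G$ with $\partial F\leqslant\ve|F|$.

\begin{lemma}\label{lem:level}
Let $F\subseteq G$ be finite, and let $z\in Z$ satisfy $s(gz)=(sg)z$ for all $s\in S$ and $g\in F$. For $1\leqslant j\leqslant|F|$, put
\[
T_j(z)=\{t\in Z: gz=t\text{ for at least $j$ elements }g\in F\}\subseteq Fz.
\]
Then:
\begin{enumerate}[(i)]
\item $\sum_j|T_j(z)\cap U|=|\{g\in F:gz\in U\}|$ for every $U\subseteq Z$;
\item $\sum_j\partial T_j(z)\leqslant\partial F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(t)=|\{g\in F:gz=t\}|$. The point $t$ lies in exactly $w(t)$ of the sets $T_j(z)$, which gives (i). If $g$ is counted by $w(t)$ and $sg\in F$, then $sg$ is counted by $w(st)$. So the number of $j$ with $t\in T_j(z)$ and $st\notin T_j(z)$ is
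\[
\max\{w(t)-w(st),0\}\leqslant|\{g\in F:gz=t,\ sg\notin F\}|.
\]
Summing over $t$ and $s$ gives (ii).
\end{proof}

Now let each $g\in G$ permute two finite sets $X$ and $Y$, and let it permute $Z=X\times Y$ by $g(x,y)=(gx,gy)$. A \emph{matching} is a subset of $X\times Y$ on which both projections are injective. It \emph{covers} the points in its two projections.

\begin{lemma}\label{lem:match}
Let $N,\ve>0$, and let $\cT$ be a finite family of matchings, with repetitions allowed. Suppose that each point of $X$ and of $Y$ is covered by at most $N$ members of $\cT$, and that $\sum_{T\in\cT}\partial T\leqslant\ve\sum_{T\in\cT}|T|$. Then there is a matching $q\subseteq\bigcup\cT$ with
\[
|q|\geqslant\frac1{4N}\sum_{T\in\cT}|T|\qquad\text{and}\qquad\partial q\leqslant6\ve|q|.
\]
\end{lemma}

\begin{proof}
Choose a matching $q\subseteq\bigcup\cT$ that maximises $|q|-\partial q/(6\ve)$. Comparison with the empty matching gives $\partial q\leqslant6\ve|q|$.

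For $T\in\cT$, erase from $q$ every pair that has a coordinate covered by $T$, and then add $T$. Call the resulting matching $q_T$, and let $e(T)$ be the number of erased pairs. We claim that
\[
|q_T|=|q|+|T|-e(T)\qquad\text{and}\qquad\partial q_T\leqslant\partial q+3\,\partial T.
\]
The equality is clear. For the inequality, consider the $(s,z)$ with $z=(x,y)\in q_T$ and $sz\notin q_T$. Those with $z\in T$ number at most $\partial T$, and those with $z\in q$, $sz\notin q$ at most $\partial q$. In the remaining cases, $z$ is a surviving pair of $q$ and $sz$ was erased. Then $T$ covers $sx$ but not $x$, or $T$ covers $sy$ but not $y$. A permutation moves as many points into a finite set as out of it. So $s$ moves at most $|\{t\in T:st\notin T\}|$ points into each projection of $T$. Since either coordinate determines $z\in q$, the remaining cases number at most $2\,\partial T$.

By the claim and maximality, $e(T)\geqslant|T|-\partial T/(2\ve)$. Each pair of $q$ is erased by at most $2N$ members of $\cT$. Hence
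\[
2N|q|\geqslant\sum_{T\in\cT}e(T)\geqslant\frac12\sum_{T\in\cT}|T|.\qedhere
\]
\end{proof}

\subsection{Conjugacy of sofic morphisms}

The earlier proofs of the next theorem were discussed in the introduction.

\begin{te}\label{te:conj}
Let $G$ be amenable. Sofic morphisms $\theta,\theta'\colon G\to\ultraS$ with $Tr_\theta=Tr_{\theta'}$ are conjugated.
\end{te}

\begin{proof}
Let $X_k$ and $Y_k$ be copies of $[n_k]$, permuted by $\theta_k(g)$ and $\theta'_k(g)$, respectively. Call a sequence of matchings $p_k\subseteq X_k\times Y_k$ \emph{invariant} if $|gp_k\setminus p_k|=o(n_k)$ for every $g\in G$. Its \emph{density} is $\limw|p_k|/n_k$. By Lemma~\ref{lem:diag}, there is an invariant sequence $(p_k)_k$ of the largest possible density $c$. It suffices to show that $c=1$. Indeed, any bijections $X_k\to Y_k$ extending the $p_k$ then conjugate $\theta$ to $\theta'$.

Let $X'_k$ and $Y'_k$ be the sets of points not covered by $p_k$. Fix a finite set $S\subseteq G$ and $\ve>0$. Choose $F\neq\emptyset$ with $\partial F\leqslant\ve|F|$, and put $N=|F|$.

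The \emph{type} of a point $x$ of $X_k$ or $Y_k$ is the set $\{(g,h)\in F^2:gx=hx\}$. Observe that, for $z=(x,y)$, the set $Fz$ is a matching exactly when $x$ and $y$ have the same type. Outside $o(n_k)$ points, the type of $x$ is determined by which elements of $F^{-1}F$ fix $x$. So, by \eqref{eq:ie}, each type occurs equally often in $X_k$ and $Y_k$, up to $o(n_k)$. All but $o(n_k)$ pairs $z\in p_k$ satisfy $Fz\subseteq p_k$, and hence join points of the same type. Therefore each type also occurs equally often in $X'_k$ and $Y'_k$, up to $o(n_k)$. We can thus choose matchings $b_k\subseteq X'_k\times Y'_k$ that join points of the same type and have
\[
|b_k|=(1-c)n_k+o(n_k).
\]
By invariance of $(p_k)_k$, each $g\in G$ moves only $o(n_k)$ points out of $X'_k$ or $Y'_k$. After discarding $o(n_k)$ pairs, we may therefore assume that every $z\in b_k$ satisfies
\[
Fz\subseteq X'_k\times Y'_k\qquad\text{and}\qquad s(gz)=(sg)z\quad\text{for all }s\in S,\ g\in F.
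\]

Consider the matchings $T_j(z)\subseteq Fz$, for $z\in b_k$ and $1\leqslant j\leqslant N$. By Lemma~\ref{lem:level}, their sizes add up to $N|b_k|$ and their boundaries to at most $\ve N|b_k|$. By Lemma~\ref{lem:level}(i) with $U=\{u\}\times Y_k$, the number of them covering a point $u\in X_k$ is
\[
\sum_{g\in F}|\{(x,y)\in b_k:gx=u\}|\leqslant N,
\]
and likewise for points of $Y_k$. Lemma~\ref{lem:match} now gives matchings $q_k\subseteq X'_k\times Y'_k$ with $|q_k|\geqslant|b_k|/4$ and $\partial q_k\leqslant6\ve n_k$.

The matchings $p_k\cup q_k$ have density at least $c+(1-c)/4$ and boundary at most $6\ve n_k+o(n_k)$. As $S$ and $\ve$ were arbitrary, Lemma~\ref{lem:diag} yields an invariant sequence of density at least $c+(1-c)/4$. By maximality, $c=1$.
\end{proof}

\subsection{Existence of sofic morphisms}

The next statement is \cite[Proposition 3.8]{AP23}; see also \cite[Proposition 6.6]{BLT}. It too follows from Lemma~\ref{lem:level}.

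\begin{p}\label{p:sofic}
Let $G$ be amenable. Every action trace of $G$ equals $Tr_\theta$ for some sofic morphism $\theta\colon G\to\ultraS$.
\end{p}

\begin{proof}
Let $Tr$ be the trace of an action on $(X,\mu)$. By the law of large numbers, there is a sequence $x_1,x_2,\ldots$ in $X$ that visits each of the countably many sets $Fix(A)$ with frequency $Tr(A)$. Let $G$ act on $Z=X\times\nz^2$ through the first coordinate.

Given $S$ and $\ve$, choose $F\neq\emptyset$ with $\partial F\leqslant\ve|F|$, and put $N=|F|$. Consider the disjoint sets
\[
B_i=\bigcup_{j=1}^N T_j(x_i)\times\{(i,j)\}\subseteq Z.
\]
By Lemma~\ref{lem:level}, we have $|B_i|=N$ and $\partial B_i\leqslant\ve N$, and the number of points of $B_i$ fixed by $A$ is $|\{g\in F:x_i\in Fix(g^{-1}Ag)\}|$. Let $W_k$ consist of the first $\lfloor n_k/N\rfloor$ sets $B_i$ and enough points of the next one to make $|W_k|=n_k$. Then $\partial W_k\leqslant\ve n_k+o(n_k)$, and the proportion of points of $W_k$ fixed by $A$ tends to
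\[
\frac1N\sum_{g\in F}Tr(g^{-1}Ag)=Tr(A).
\]

By Lemma~\ref{lem:diag}, there are $n_k$-element sets $W_k\subseteq Z$ with the same limiting proportions and with $|gW_k\setminus W_k|=o(n_k)$ for all $g\in G$. Let $\theta_k(g)$ be any permutation of $W_k$ that agrees with $g$ on $W_k\cap g^{-1}W_k$. These permutations define a sofic morphism with trace $Tr$.
\end{proof}

\section{Constraint stability}\label{sec:constraint}

We recall the definitions of \cite[Section 4]{AP23}.

\begin{de}[Constraint stability / constraint action traces]\label{de:constraint}
Let $H\leqslant G$, and let $\vp=(\vp_k)_k\colon H\to\prodS$ be a homomorphism.
\begin{enumerate}[(i)]
\item A sofic morphism $\theta$ of $G$ is \emph{$\vp$-constraint} if $\theta|_H=Q\circ\vp$.
\item $G$ is \emph{$\vp$-constraint stable} if each such $\theta$ has a lift that extends $\vp$.
\item An action trace of $G$ is \emph{$\vp$-constraint} if it agrees with $Tr_\vp$ on finite subsets of $H$.
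\item An action trace of $G$ is \emph{$\vp$-constraint residually finite} if it equals $Tr_\psi$ for some homomorphism $\psi\colon G\to\prodS$ that extends $\vp$.
\end{enumerate}
\end{de}

For a finite $H$-set $U$ and $L\leqslant H$, let $m_L(U)$ be the number of points of $U$ whose stabiliser is $L$. We write $[n_k]_\vp$ for the set $[n_k]$ with the action $\vp_k$.

\begin{lemma}\label{lem:finite}
Let $H$ be a finite group, and let $U$ and $V$ be finite $H$-sets.
\begin{enumerate}[(i)]
\item If $m_L(U)\leqslant m_L(V)$ for all $L\leqslant H$, then $U$ embeds equivariantly in $V$.
\item Every isomorphism between two invariant subsets of $V$ extends to an automorphism of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of orbits of $U$ isomorphic to $H/L$ is $m_L(U)/[N_H(L):L]$. This gives (i). In (ii), the two complements have the same numbers $m_L$, so they are isomorphic.
\end{proof}

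\begin{te}\label{te:constraint}
Let $G$ be amenable, $H\leqslant G$ finite, and $\vp\colon H\to\prodS$ a homomorphism. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is $\vp$-constraint stable;
\item every $\vp$-constraint action trace of $G$ is $\vp$-constraint residually finite.
\end{enumerate}
\end{te}

\begin{proof}
Assume (i), and let $Tr$ be a $\vp$-constraint action trace. By Proposition~\ref{p:sofic}, $Tr=Tr_\theta$ for a sofic morphism $\theta$. The morphisms $\theta|_H$ and $Q\circ\vp$ have the same trace. By Theorem~\ref{te:conj} for the group $H$, we can conjugate $\theta$ so that they coincide. Now $\theta$ has a lift $\psi$ extending $\vp$, and $Tr_\psi=Tr$.

Assume (ii), and let $\theta$ be a $\vp$-constraint sofic morphism. By Remark~\ref{rem:loeb}, $Tr_\theta$ is a $\vp$-constraint action trace. So $Tr_\theta=Tr_\psi$ for some $\psi\colon G\to\prodS$ extending $\vp$. By Theorem~\ref{te:conj}, there is $p=(p_k)_k\in\prodS$ such that $p\psi p^{-1}$ is a lift of $\theta$. In particular, $Q(p)$ commutes with $Q(\vp(H))$. Since $H$ is finite, the set
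\[
U_k=\{x\in[n_k]_\vp:p_k(hx)=hp_k(x)\text{ for all }h\in H\}
\]
omits only $o(n_k)$ points. It is $H$-invariant, and $p_k$ is $H$-equivariant on it. By Lemma~\ref{lem:finite}(ii), $p_k|_{U_k}$ extends to an automorphism $r_k$ of $[n_k]_\vp$. Then $r=(r_k)_k$ commutes with $\vp(H)$, and $Q(r)=Q(p)$. Hence $r\psi r^{-1}$ is a lift of $\theta$ that extends $\vp$.
\end{proof}

The link with amalgamated products is \cite[Theorem 4.9]{AP23}, whose short proof we recall.

\begin{te}\label{te:amalgam}
Let $H$ be a common subgroup of $G_1$ and $G_2$. If $G_1$ is stable in permutations and $G_2$ is $\vp$-constraint stable for all $\vp\colon H\to\prodS$, then $G_1*_HG_2$ is stable in permutations.
\end{te}

\begin{proof}
Given a sofic morphism $\theta$ of $G_1*_HG_2$, lift $\theta|_{G_1}$ to $\psi_1$. Then lift $\theta|_{G_2}$ to a homomorphism $\psi_2$ extending $\psi_1|_H$. Together, $\psi_1$ and $\psi_2$ define a lift of $\theta$.
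\end{proof}

\section{Homomorphism extension property}\label{sec:extension}

\begin{de}
A pair $H\leqslant G$ has the \emph{extension property} if every action of $H$ on a finite set extends to an action of $G$ on that set. A subgroup $K\leqslant G$ is \emph{almost normal} if it has finitely many conjugates. It is \emph{profinitely closed} if it is an intersection of finite index subgroups.
\end{de}

The last condition means that $K$ is closed in the profinite topology: for each $g\notin K$, there is a finite index normal subgroup $M$ of $G$ with $g\notin KM$.

The next result is \cite[Proposition 5.17]{AP23}, and it extends \cite[Proposition 8.1]{BLT}. We use the same finite coset spaces as those proofs, but fit them all into $[n_k]_\vp$ at once.

\begin{p}\label{p:rf}
Let $H\leqslant G$ have the extension property, with $H$ finite. Suppose that $G$ has countably many subgroups and that its almost normal subgroups are profinitely closed. Then, for each homomorphism $\vp\colon H\to\prodS$, every $\vp$-constraint action trace is $\vp$-constraint residually finite.
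\end{p}

\begin{proof}
Take an action whose trace $Tr$ is $\vp$-constraint, and let $\nu$ be the distribution of the stabiliser of a random point. This is a conjugation invariant probability measure on the countable set of subgroups of $G$. So every subgroup of positive measure is almost normal.

Fix $0<\ve<1$ and a finite set $E$ with $H\subseteq E\subseteq G$. Choose a finite, conjugation invariant set $\cK$ of subgroups with $\nu(\cK)>1-\ve$. Its members are almost normal, hence profinitely closed. So there is a finite index normal subgroup $M$ of $G$ that normalises every $K\in\cK$ and satisfies
\begin{equation}\label{eq:sep}
KM\cap E=K\cap E\qquad\text{for all }K\in\cK.
\end{equation}
For each conjugacy class $C\subseteq\cK$, pick $K\in C$ and put $Z_C=G/KM$. Give the point $gKM$ the \emph{label} $gKg^{-1}$; this is well defined because $KM$ normalises $K$. All labels in $C$ occur equally often, and a point labelled $K'$ has stabiliser $K'M$.

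Let the $G$-set $V_k$ be the disjoint union, over all $C$, of $\lfloor(1-\ve)\nu(C)n_k/|Z_C|\rfloor$ copies of $Z_C$. The number of its points labelled $K\in\cK$ is at most $(1-\ve)\nu(K)n_k$, and it differs from this bound by $o(n_k)$. By \eqref{eq:sep}, for every $L\leqslant H$,
\[
m_L(V_k)\leqslant(1-\ve)\,\nu_L\,n_k,\qquad\text{where }\nu_L=\nu\{K:K\cap H=L\}.
\]
As $Tr$ is $\vp$-constraint, \eqref{eq:ie} gives $\nu_L=\limw m_L([n_k]_\vp)/n_k$. Whether $\nu_L$ is zero or positive, it follows that $m_L(V_k)\leqslant m_L([n_k]_\vp)$ for almost all $k$. By Lemma~\ref{lem:finite}(i), $V_k$ is an $H$-subset of $[n_k]_\vp$ for almost all $k$, up to isomorphism. For these $k$, keep the action of $G$ on $V_k$ and extend the action of $H$ on its complement to $G$. For the other $k$, take any extension of $\vp_k$. We obtain $\psi\colon G\to\prodS$ extending $\vp$.

Let $A\subseteq E$, and put $a=(1-\ve)\,\nu\{K\in\cK:A\subseteq K\}$. By \eqref{eq:sep}, the set $A$ fixes $an_k+o(n_k)$ points of $V_k$. Hence $Tr_\psi(A)$, like $Tr(A)$, lies between $a$ and $a+1-(1-\ve)\nu(\cK)\leqslant a+2\ve$. Thus $|Tr_\psi(A)-Tr(A)|\leqslant2\ve$. We conclude by Lemma~\ref{lem:diag}, with $\Omega_k$ the set of homomorphisms $G\to S_{n_k}$ extending $\vp_k$.
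\end{proof}

\section{Stable amalgamated products}\label{sec:stable}

\begin{te}\label{te:examples}
Let $H$ be a finite subgroup of a group $G_1$ that is stable in permutations. Let $G_2$ be an amenable group with countably many subgroups, whose almost normal subgroups are profinitely closed. For any action of $H$ on $G_2$ by automorphisms, $G_1*_H(G_2\rtimes H)$ is stable in permutations.
\end{te}

\begin{proof}
The group $G=G_2\rtimes H$ is amenable, being a finite extension of $G_2$. Composition with the retraction $G\to H$ shows that $H\leqslant G$ has the extension property.

Every subgroup $K\leqslant G$ is a finite union of cosets of $K\cap G_2$. Hence $G$ has countably many subgroups. If $K$ is almost normal in $G$, then $K\cap G_2$ is almost normal in $G_2$. It is therefore an intersection of finite index subgroups of $G_2$, and these have finite index in $G$. So $K$ is a finite union of closed subsets of $G$ in the profinite topology, and is itself closed.

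By Proposition~\ref{p:rf} and Theorem~\ref{te:constraint}, $G$ is $\vp$-constraint stable for all $\vp\colon H\to\prodS$. Theorem~\ref{te:amalgam} completes the proof.
\end{proof}

The last paragraph of this proof applies to any amenable $G$ that satisfies the hypotheses of Proposition~\ref{p:rf}. So it also recovers \cite[Corollary 5.19 and Theorem 5.20]{AP23}.

\section{Constraints on infinite subgroups}\label{sec:infinite}

The proof of (i)$\Rightarrow$(ii) in Theorem~\ref{te:constraint} works for any subgroup $H$, since subgroups of amenable groups are amenable. After \cite[Theorem 4.8]{AP23}, the authors leave open whether (ii)$\Rightarrow$(i) also holds for infinite $H$. It does not. As in \cite[Example 4.7]{AP23}, the obstruction comes from cycles of nearly equal lengths.

\begin{ex}
Let $G=\langle a\rangle\times\langle b\rangle\cong\zz\times\zz/2\zz$ and $H=\langle a\rangle$. Put $n_k=k(2k+1)$ for $k\geqslant1$, and let $\vp_k(a)$ have $k$ cycles of length $k$ and $k$ cycles of length $k+1$.

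Condition (ii) holds. Indeed, a $\vp$-constraint action trace $Tr$ vanishes on $\{a^m\}$ for $m\neq0$. It also vanishes on $\{a^mb\}$, because $(a^mb)^2=a^{2m}$. So $Tr(A)=0$ unless $A\subseteq\{1,b\}$, and $Tr$ is determined by $t=Tr(\{b\})$. Let $\psi_k(b)$ be an involution commuting with $\vp_k(a)$ that swaps $\lfloor(1-t)k/2\rfloor$ disjoint pairs of cycles of each length and fixes all other points. This defines a homomorphism $\psi$ extending $\vp$ with $Tr_\psi(\{b\})=t$. Hence $Tr_\psi=Tr$.

Condition (i) fails. Pair each short cycle $(u_1\ldots u_k)$ with its own long cycle $(v_1\ldots v_{k+1})$. Let $\sigma_k$ be the involution that exchanges $u_i$ and $v_i$ for $i\leqslant k$ and fixes $v_{k+1}$, in every such pair. It commutes with $\vp_k(a)$ outside $3k=o(n_k)$ points. So $b\mapsto Q((\sigma_k)_k)$ defines a $\vp$-constraint sofic morphism of $G$. A permutation commuting with $\vp_k(a)$ preserves the lengths of its cycles, and thus differs from $\sigma_k$ on at least $2k^2$ points. Therefore this sofic morphism has no lift extending $\vp$.
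\end{ex}

\end{document}
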